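\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The third homology of the Baby Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

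\begin{abstract}
We show that the third integral homology of the Baby Monster is cyclic of order 4, and that the third homology of its double cover is cyclic of order 8. The dual cohomology groups are generated by the fractional Pontryagin class of the 4371-dimensional representation and by the restriction of the moonshine anomaly, respectively. The upper bounds come from fixed-point free actions in the local subgroups attached to non-Fricke elements of the Monster. The generator for the double cover is detected by an anomalous cyclic orbifold.
\end{abstract}

\maketitle

\tableofcontents

\subsection{Introduction}

In this paper we prove that the Baby Monster $\bB$ and its double cover satisfy
\[ H_3(\bB;\bZ) \cong \bZ/4, \qquad H_3(2.\bB;\bZ) \cong \bZ/8. \]
For a finite group $G$, the dual of $H_3(G;\bZ)$ is $H^4(G;\bZ) \cong H^3(G;U(1))$. This group contains the obstruction to orbifolding a holomorphic conformal field theory by $G$, and it is expected to govern the phases in generalized moonshine \cite{GPRV}. It was computed for $M_{24}$ in \cite{DE09}, for $Co_0$ in \cite{JFT20}, and for most sporadic groups by Johnson-Freyd and Treumann in \cite{JFT19}. For the Monster $\bM$, Johnson-Freyd showed that the anomaly $\omega^\natural$ of the Moonshine module has order 24 \cite{JF19}, and by \cite{JFT19} it generates a subgroup of index at most 4. The table in \cite{JFT19} lists both $\bB$ and $2.\bB$ as unknown, with no partial results. We settle these two entries.

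The local subgroups we use are related to the orbifold duality conjectured by Tuite \cite{T95} and proved by Carnahan \cite{C18}. It matches non-Fricke elements of $\bM$ with certain fixed-point free automorphisms of the Leech lattice $\Lambda$, and identifies their centralizers modulo the elements themselves. Since $2.\bB$ is the centralizer of an involution in $\bM$, this gives a Leech lattice description of a subgroup containing a Sylow $p$-subgroup of $\bB$, for each of the difficult primes $p=2,3,5$. For $p = 3$ and $p=5$ the relevant non-Fricke classes are 6D and 10C. On the lattice side there is a 2-group acting with so few invariants that almost the whole spectral sequence vanishes.

For $p=2$, the subgroup in question is the involution centralizer $2^{1+22}.Co_2$, whose spectral sequence involves cohomology of $Co_2$ with large coefficient modules. We avoid these groups by using the normalizer of a non-Fricke four-group. The three involutions in the four-group are permuted by the triality of \cite{FLM88} and \cite{Co85}. Triality is fixed-point free on two of the three chief factors of the resulting normal 2-subgroup, and its normalizer in $\bB$ is $S_3 \times Fi_{22}{:}2$. This reduces the problem to the known group $H_3(Fi_{22})$ and a few facts about 10-dimensional modules for $M_{22}$, which we prove by hand.

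We make no new machine computations. The shapes of the local subgroups were known before the duality was proved, and we quote them from \cite{ATLAS}, \cite{Co85} and \cite{W87}. The only third homology group of a sporadic group that we take as input is $H_3(Fi_{22}) = 0$, from \cite{JFT19}.

\subsection{Overview}

Section \ref{sect:defs} collects the facts we need about cohomology and anomalies.
Section \ref{sect:modules} studies the Golay and Todd modules for $M_{22}$.
Section \ref{sect:local} describes the local subgroups of $\bB$ attached to non-Fricke elements.
Section \ref{sect:odd} shows that $H^4(\bB;\bZ)$ has no odd torsion.
Section \ref{sect:two} treats the prime 2 and completes the computation for $\bB$.
Section \ref{sect:cover} treats the double cover.
Section \ref{sect:appendix} tabulates the Brauer characters used in the proofs.

\subsection{Acknowledgments}

The general plan of bounding $H^4$ by the spectral sequence of a local subgroup and then comparing with fusion is that of \cite{JFT20} and \cite{JFT19}. Orbifold duality was applied to anomalies in \cite{JF19}, under the name of T-duality. The use of fixed-point free subgroups of coprime order to kill cohomology is classical; see for example \cite{AG72}.

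\section{Cohomology and anomalies} \label{sect:defs}

We write $H^k(G)$ for $H^k(G;\bZ)$, and we use ATLAS names for groups and conjugacy classes. The following standard facts will be used without comment.
\begin{enumerate}
\item Restriction to a subgroup of index prime to $p$ is injective on the $p$-primary part $H^k(G)_{(p)}$.
\item If $R$ is a normal subgroup of order prime to $p$, and $X$ is a $G$-module of $p$-power order, then $H^*(G;X) = H^*(G/R;X^R)$. In particular this vanishes if $X^R=0$.
\item $H^4(\bZ/n) = \bZ/n$ is generated by the square of a generator of $H^2$. Restriction to a subgroup is onto, and inflation $H^4(\bZ/n) \to H^4(\bZ/2n)$ is multiplication by 4.
\end{enumerate}

\begin{defn}
Let $E$ be an elementary abelian 2-group. A \emph{cubic function} on $E$ is a polynomial function $E \to \bF_2$ of degree at most 3 that vanishes at 0. For $\alpha \in H^4(E)$, we set $f_\alpha(x) = 1$ if $\alpha|_{\langle x \rangle} \neq 0$, and $f_\alpha(x) = 0$ otherwise.
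\end{defn}

\begin{lem} \label{lem:cubic}
The map $\alpha \mapsto f_\alpha$ is an isomorphism from $H^4(E)$ to the space of cubic functions on $E$.
\end{lem}
\begin{proof}
If $\alpha$ is the Bockstein of a cubic form in $H^3(E;\bF_2) = \Sym^3 E^*$, then $f_\alpha$ is the function defined by that form. Every cubic function arises in this way. If $E$ has rank $n$, the cubic functions form a space of dimension $n + \binom n2 + \binom n3$, and $H^4(E)$ has the same order by \cite[Lemma 3.1]{JFT19}.
\end{proof}

\begin{thm} \label{thm:jft} (\cite{JFT19}, the table in Section 1 and Lemmas 2.2, 2.4, 3.3)
\begin{enumerate}
\item $H^4(Fi_{22}) = 0$.
\item If $G$ has Sylow $p$-subgroup $\bZ/p$ or $(\bZ/p)^2$, and fewer than $(p-1)/2$ classes of elements of order $p$, then $H^4(G)_{(p)} = 0$.
\item If $G$ is perfect with Schur multiplier of order 2, then inflation $H^4(G) \to H^4(2.G)$ is injective, with cokernel of order dividing 4. If the cokernel has order 4, then some class in $H^4(2.G)$ is nonzero on the central subgroup of order 2.
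\item Let $p$ be odd and $m \geq 2$, and let $X = p^{1+2m}$ be extraspecial of exponent $p$. Put $E = X/Z(X)$, and let $\Alt^2_0 E^*$ be the space of alternating forms that have trace zero with respect to the commutator form. As modules for $Sp(E)$, we have $H^2(X) = E^*$ and $H^3(X) = \Alt^2_0 E^*$. The module $H^4(X)$ is an extension built from $\Sym^2 E^*$ and either a quotient of $\Alt^3 E^*$ (if $m \geq 3$) or $\Alt^2_0 E^*$ (if $m = 2$).
\end{enumerate}
\end{thm}

Let $g \in \bM$ have order $n$. The irreducible $g$-twisted module of the Moonshine module $V^\natural$ has its conformal weights in $t(g)/n^2 + \frac1n \bZ$, for a unique $t(g) \in \bZ/n$. This invariant is the obstruction to the cyclic orbifold construction; see \cite{vEMS} and \cite[Section 3]{C18}. The character of the twisted module is proportional to $T_g(-1/\tau)$, where $T_g$ is the McKay--Thompson series \cite{DLM00}. The series $T_{2A}$ and $T_{4B}$ are invariant under $\tau \mapsto -1/2\tau$ and $\tau \mapsto -1/8\tau$, respectively \cite{CN79}. The lowest weights are therefore $1/2$ and $7/8$, and
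\begin{equation} \label{eq:t}
t(2A) = 0 \in \bZ/2, \qquad t(4B) = 2 \in \bZ/4.
\end{equation}

\begin{thm} \label{thm:anomaly} (\cite[Sections 2.1 and 2.2]{JF19}; see also \cite[Section 3.3]{GPRV})
There is a class $\omega^\natural \in H^4(\bM)$, the moonshine anomaly, whose restriction to each cyclic subgroup $\langle g \rangle$ has the same order as $t(g)$.
\end{thm}

We use Theorem \ref{thm:anomaly} only in Section \ref{sect:cover}.

\section{The Golay and Todd modules} \label{sect:modules}

Let $\cC$ be the binary Golay code on a 24-element set $\Omega$; we refer to \cite[Chapters 10 and 11]{CS} for its standard properties. Let $\hat A \cong 2^{11}$ be the even part of the cocode. Its nonzero elements are the 276 duads and the 1771 sextets. Fix a duad $\delta = \{i_1,i_2\}$. Its pointwise and setwise stabilizers in $M_{24}$ are $M_{22}$ and $M_{22}{:}2$.

\begin{defn}
The \emph{Golay module} and the \emph{Todd module} are
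\[ D = \{ d \in \cC : |d \cap \delta| \text{ is even} \}/\langle \Omega \rangle, \qquad A = \hat A/\langle \delta \rangle. \]
\end{defn}

These are dual, non-isomorphic, irreducible modules of dimension 10 for $M_{22}$. Deleting $\delta$ identifies $A$ with the space of subsets of $\Omega \setminus \delta$ modulo truncated codewords.

Fix an octad $\cO \supset \delta$. Its stabilizer in $M_{22}$ is a perfect group $P = T{:}A_6$ of index 77. The group $T \cong 2^4$ fixes $\cO$ pointwise and acts regularly on the 16 points outside $\cO$. These points thus form an affine space, and the codewords restrict to the supports of the polynomials of degree at most 2 on it. The stabilizer of an outside point $p$ is a complement $A_6$, which is absolutely irreducible on $T$. We have $P$-submodules $Y \subset Z \subset A$, as follows.
\begin{itemize}
\item $Y$ is spanned by the six points of $\cO \setminus \delta$. It is the permutation module $\bF_2^6$ modulo the all-ones vector, and it carries the parity functional $\pi: Y \to \bF_2$.
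\item $Z$ consists of the sets with an even number of points outside $\cO$. The quotient $A/Z$ is trivial, and $Z/Y \cong T$ by $\{p,p+v\} \mapsto v$.
\end{itemize}

\begin{prop} \label{prop:hexad}
We have $\End_P(A) = \bF_2$ and $H^1(P;A) = 0$. In particular, $H^1(M_{22};A) = 0$.
\end{prop}
\begin{proof}
The group $A_6$ has no nonzero fixed vector in $Y$ or $Z/Y$, so its fixed space in $A$ is spanned by $p$. For each $k \in \cO \setminus \delta$, some octad meets $\cO$ in $\{i_1,k\}$. Hence the outside points span $A$, and $p$ generates $A$ as a $P$-module. An endomorphism sends $p$ to $0$ or $p$, so it is a scalar.

For $v \in T$ and $w \in Z/Y \cong T$ with a lift $\tilde w \in Z$, put $\beta(v,w) = \pi((1+v)\tilde w)$. This is a $P$-invariant bilinear form on $T$. Choose an octad meeting $\cO$ in $i_1$ and three points of $\cO \setminus \delta$. Its other four points form an affine plane $(1+v)\{p',p'+w\}$, so $\beta(v,w) = 1$. Since $T$ is irreducible, $\beta$ is nondegenerate.

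Now let $c: P \to A$ be a cocycle. For $g \in P$ and $v \in T$, expanding $c(vg) = c(g \cdot g^{-1}vg)$ gives
\begin{equation} \label{eq:cocycle}
(1+v)c(g) = c(v) + g\,c(g^{-1}vg).
\end{equation}
As $P$ is perfect, $c$ takes values in $Z$. Let $\bar c$ be its image in $Z/Y = T$. By \eqref{eq:cocycle}, $\bar c|_T$ is a $P$-endomorphism of $T$, so it is zero or the identity. The coboundary of $p$ induces the identity, so we may assume $\bar c|_T = 0$.

Then $\pi \circ c|_T$ is a linear functional, equal to $\beta(-,w)$ for some $w$. Applying $\pi$ to \eqref{eq:cocycle} gives $\bar c(g) = w + gw$. After subtracting the coboundary of $\tilde w$, we may assume that $c$ takes values in $Y$.

By \eqref{eq:cocycle} again, $c|_T$ is now a $P$-homomorphism $T \to Y$. An element of order 3 in $M_{22}$ fixes four of the 22 points. So a 3-cycle in $A_6$ fixes just one outside point, and is fixed-point free on $T$. It has nonzero fixed vectors in both composition factors of $Y$. Thus $c|_T = 0$, and $c$ is inflated from $A_6$.

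Finally, the sequence $0 \to \bF_2 \to \bF_2^6 \to Y \to 0$ and Shapiro's lemma identify $H^1(A_6;Y)$ with the kernel of the restriction $H^2(A_6;\bF_2) \to H^2(A_5;\bF_2)$. This kernel is zero, because involutions of $A_6$ lift to elements of order 4 in $SL_2(9)$.
\end{proof}

\begin{prop} \label{prop:modules}
The following hold for $M_{22}$.
\begin{enumerate}
\item There is no nonzero equivariant map $D \otimes D \to D$. Dually, there is no nonzero equivariant map $A \to A \otimes A$.
\item The invariant alternating trilinear forms on $D$ form a space of dimension at most 1.
\item $\dim H^1(M_{22}; A \otimes A) \leq 1$.
\end{enumerate}
\end{prop}
\begin{proof}
The octad $\cO$ is a $P$-fixed vector that generates $D$. An equivariant map $D \to \End(D)$ sends it to a scalar, by Proposition \ref{prop:hexad}. The image is then a trivial module, so the map is zero. This proves (1).

The forms in (2) embed in $\Hom_{M_{22}}(D,\Alt^2 A)$, and $D$ occurs once as a composition factor of $\Alt^2 A$ (see Section \ref{sect:appendix}).

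The group in (3) is $\Ext^1(D,A)$. Two independent classes would give an extension
\[ 0 \to A \oplus A \to X \to D \to 0 \]
in which no proper submodule of $X$ maps onto $D$. Since $H^1(P;A) = 0$, the vector $\cO$ lifts to a $P$-fixed vector of $X$. We obtain a surjection $\phi: \Pi \to X$ from the permutation module $\Pi$ on the 77 cosets of $P$. Dually, $X^*$ embeds in $\Pi$, and its composition factors are $D$, $D$ and $A$.

The module $D$ occurs exactly twice in $\Pi$ (see Section \ref{sect:appendix}), so it does not occur in $\Pi/X^*$. Hence $\phi(X^*)$ maps onto $D$, and so $\phi(X^*) = X$. This is impossible, because $A$ occurs twice in $X$ and only once in $X^*$.
\end{proof}

\section{Non-Fricke elements and local subgroups} \label{sect:local}

We identify $2.\bB$ with the centralizer in $\bM$ of an involution $a$ of class 2A. Let $\kappa \in H^2(\bB;\bF_2)$ be the class of this extension; it is the only nonzero element of that group. For an involution $g \in \bB$, we put $\kappa(g) = 1$ if $g$ lifts to an element of order 4, and $\kappa(g) = 0$ otherwise. The group $\bB$ has four classes of involutions, and 2C is the only one with $\kappa = 1$. It has two classes of elements of order 3, and two of order 5, all rational \cite{ATLAS}.

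We recall the duality of \cite[Section 4]{C18}. If $g \in \bM$ is non-Fricke, then the orbifold of $V^\natural$ by $g$ is the Leech lattice vertex operator algebra $V_\Lambda$. The dual automorphism $g^*$ lifts a fixed-point free element $\sigma \in Co_0$, whose Frame shape is the reciprocal of the eta product of $T_g$. Moreover
\[ C_\bM(g)/\langle g \rangle \cong C_{\Aut V_\Lambda}(g^*)/\langle g^* \rangle. \]
The right side is an extension of $C_{Co_0}(\sigma)/\langle \sigma \rangle$ by $\Hom(\Lambda/(1-\sigma)\Lambda, \bC^\times)$.

Let $x \in \bB$ have class 3B or 5B. The product of $a$ with the lift of $x$ of odd order is a non-Fricke element $g$, and $C_\bM(g)/\langle g \rangle = C_\bB(x)/\langle x \rangle$. The data, from \cite{C18}, \cite{ATLAS} and \cite{W87}, are:
\[ \begin{array}{c|c|c|c|c}
x & g & \text{Frame shape of } \sigma & \Lambda/(1-\sigma)\Lambda & C_\bB(x) \\ \hline
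3B & 6D & 3^4 6^4/1^4 2^4 & 3^8 & 3^{1+8}_+.2^{1+6}.U_4(2) \\
5B & 10C & 5^2 10^2/1^2 2^2 & 5^4 & 5^{1+4}_+.2^{1+4}.A_5
\end{array} \]
Write these centralizers as $X.R.S$, with $X$ and $R$ extraspecial and $S$ simple. Each contains a Sylow subgroup of $\bB$ for the prime dividing $|x|$. The central involution of $R$ is the image of $-1 \in Co_0$, so it acts as $-1$ on $E = X/\langle x \rangle$. Comparing dimensions, we see that $E$ is the faithful absolutely irreducible representation of $R$.

At the prime 2 we use the normalizer of a four-group of 2B involutions. Each of them is non-Fricke, and dual to $-1 \in Co_0$. Conway described this normalizer explicitly. His generators $x_d, y_d$ are indexed by the Parker loop. We index them by codewords, since a change of sign only multiplies them by an element of the four-group.

\begin{prop} \label{prop:conway} (\cite{Co85})
The Monster has a subgroup $N_0 = Q_0.(S_3 \times M_{24})$, where $Q_0$ is a 2-group of order $2^{35}$ generated by elements $x_d, y_d$ for $d \in \cC$ and $x_\epsilon$ for $\epsilon \in \hat A$, with the following properties.
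\begin{enumerate}
\item $Q_0$ has a central four-group $K = \langle x_{-1}, y_{-1} \rangle$, normal in $N_0$. On it $S_3$ acts faithfully and $M_{24}$ acts trivially.
\item The $x_\epsilon$ form a subgroup, which we identify with $\hat A$. The product $K \times \hat A$ is normal in $N_0$, and $N_0$ acts on its quotient by $K$ through the natural action of $M_{24}$. The element $x_\epsilon$ has class 2A if $\epsilon$ is a duad, and class 2B if $\epsilon$ is a sextet.
\item $Q_0/K\hat A \cong K \otimes \cC/\langle \Omega \rangle$ as a module for $S_3 \times M_{24}$. We write the image of $x_d y_e$ as $(d,e)$.
\item $x_d^2, y_d^2 \in K$, \ $[x_d,y_e] \in x_{d \cap e}K$, \ $[x_d,x_\epsilon] = x_{-1}^{|d \cap \epsilon|}$, \ and $[y_d,x_\epsilon] = y_{-1}^{|d \cap \epsilon|}$.
\item There is an element $r$ of order 3, the triality, that maps into the factor $S_3$ and centralizes $\hat A$.
\end{enumerate}
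\end{prop}

Triality is fixed-point free on $K$ and on $Q_0/K\hat A$, so $C_{Q_0}(r) = \hat A$. By the Frattini argument, the normalizer of $\langle r \rangle$ in $N_0$ maps onto $S_3 \times M_{24}$. It acts on $\hat A$ through $M_{24}$.

Take $a = x_\delta$, and put $N = C_{N_0}(a)/\langle a \rangle \subset \bB$. Then $N$ has a normal 2-subgroup $Q$ with quotient $\Gamma = S_3 \times M_{22}{:}2$. The successive factors of $Q$ are
\[ K, \qquad A, \qquad W = K \otimes D. \]
The 2-part of $|N|$ is $2^{41}$, so $N$ has odd index in $\bB$. Set
\[ J = N_\bB(\langle r \rangle), \qquad L = N_N(\langle r \rangle). \]
Then $L \cap Q = A$ and $L/A = \Gamma$.

\begin{lem} \label{lem:triality}
\leavevmode
\begin{enumerate}
\item $J \cong S_3 \times Fi_{22}{:}2$, and $L = \langle r,s \rangle \times L_1$. Here $\langle r,s \rangle$ is the factor $S_3$ of $J$, with $s$ an involution, and $L_1 \subset Fi_{22}{:}2$ is a split extension of $M_{22}{:}2$ by $A$ with $L_1 \cap Fi_{22} = A{:}M_{22}$.
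\item Any element $r'$ of order 3 in $A{:}M_{22}$ is conjugate to $r$ in $\bB$. The group $C_N(r')$ contains $K$, and no nonzero homomorphism $N \to \bZ/2$ vanishes on it.
\end{enumerate}
\end{lem}
\begin{proof}
The element $r$ commutes with an element of order 11, so it is not in class 3B. Hence it is in 3A, and $J$ has the stated shape \cite{ATLAS}. The orders of $L$ and $J$ both have 2-part $2^{19}$. Thus $L$ contains the factor $S_3$, and $L_1 = L \cap (Fi_{22}{:}2)$ is an extension of $M_{22}{:}2$ by $A$. Its subgroup $A.M_{22}$ has odd index in $Fi_{22}$ and order divisible by 11, so it is the maximal subgroup $2^{10}{:}M_{22}$ \cite{ATLAS}. Its complements are all conjugate, by Proposition \ref{prop:hexad}. The normalizer in $L_1$ of one of them is then a complement to $A$ in $L_1$.

The element $r'$ centralizes $K$, and has 4-dimensional fixed spaces on $A$ and $D$. So $|C_Q(r')| = 2^{2+4+8} = 2^{14}$. The centralizer of a 3B element has 2-part $2^{13}$, so $r'$ is in 3A. By coprime action, $C_N(r')$ maps onto the centralizer of the image of $r'$ in $\Gamma$. Since $M_{22}$ has a single class of elements of order 3, that centralizer maps onto the abelianization $(\bZ/2)^2$ of $\Gamma$. Finally, $K$, $A$ and $W$ have no trivial quotients, so every homomorphism $N \to \bZ/2$ factors through $\Gamma$.
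\end{proof}

\begin{lem} \label{lem:involutions}
\leavevmode
\begin{enumerate}
\item $A$ meets every class of involutions of $\bB$ other than 2C.
\item There are octads $d,e$ with $d \cap e = \delta$, and an involution in $Q$ whose image in $W$ is $(d,e)$.
\item There are involutions $u, u' \in L_1 \setminus Fi_{22}$ with $\kappa(u) \neq \kappa(u')$ and $\kappa(su) \neq \kappa(su')$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k,l,m$ be distinct points outside $\delta$, and let $\epsilon$ be $\{i_1,k\}$, $\{k,l\}$ or $\{i_1,k,l,m\}$. The pair $\{x_\epsilon, a x_\epsilon\}$ then contains two, one or no elements of class 2A in $\bM$, respectively. This gives three distinct classes of $\bB$ with $\kappa = 0$, proving (1).

For (2), any duad is the intersection of two octads $d,e$. By Proposition \ref{prop:conway}(4), $x_d y_e$ centralizes $a$ and has square in $aK$. Replacing it by $x_d y_e x_\epsilon$ multiplies the square by $x_{-1}^{|d \cap \epsilon|} y_{-1}^{|e \cap \epsilon|}$. Since $d$ and $e$ are independent modulo $\Omega$, we can choose $\epsilon$ so that the square is $a$.

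For (3), use the splitting of $L_1$ to choose an involution $u$ that swaps $i_1$ and $i_2$ and fixes a point $k$. Put $b = x_{\{i_1,k\}} \in 2.\bB$. If $y$ is a lift of $u$ or of $su$, then $y^{-1}by = ab$, so $(yb)^2 = y^2 a$. We take $u'$ to be the product of $u$ with the image of $b$.
\end{proof}

\section{Odd primes} \label{sect:odd}

\begin{prop} \label{prop:odd}
$H^4(\bB)_{(p)} = 0$ for every odd prime $p$.
\end{prop}
\begin{proof}
The prime divisors $p \geq 7$ of $|\bB|$ are $7, 11, 13, 17, 19, 23, 31, 47$. The Sylow subgroup is $(\bZ/7)^2$ for $p = 7$, and has order $p$ otherwise. There is one class of elements of order $p$ for $p \leq 19$, and there are two for $p \geq 23$. So Theorem \ref{thm:jft}(2) applies.

Let $p$ be 3 or 5, let $\alpha \in H^4(\bB)_{(p)}$, and let $C = C_\bB(x) = X.R.S$ be as in Section \ref{sect:local}. The centre of $R$ has no invariants on $E^*$ or $\Alt^3 E^*$. By absolute irreducibility, every $R$-invariant bilinear form on $E$ is a multiple of the commutator form. That form has nonzero trace, since $p \nmid \dim E$. Hence $R$ has no invariants on $\Sym^2 E^*$ or $\Alt^2_0 E^*$.

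By Theorem \ref{thm:jft}(4), $R$ has no invariants on $H^j(X)$ for $1 \leq j \leq 4$. The spectral sequence of $X \subset C$ then shows that $\alpha|_C$ is inflated from a class $\gamma \in H^4(R.S)_{(p)} = H^4(S)_{(p)}$.

We claim that $\alpha$ vanishes on every subgroup of order $p$. For $p = 5$, the classes are rational, and squaring acts as $-1$ on $H^4(\bZ/5)$. For $p = 3$, the class 3B meets $X$, where an inflated class vanishes. The class 3A meets $Fi_{22}$ by Lemma \ref{lem:triality}, and Theorem \ref{thm:jft}(1) applies. This proves the claim.

Lift the central involution of $R$ to an involution in $C$. Its centralizer in $C$ is a central extension of $R.S$ by $\langle x \rangle$. This extension splits, because $H^2(R.S;\bF_p) = H^2(S;\bF_p) = 0$. So every subgroup of order $p$ in $S$ is the image of a subgroup of order $p$ in $C$, and $\gamma$ vanishes on all of them. For $S = A_5$ it follows at once that $\gamma = 0$.

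For $S = U_4(2) = PSp_4(3)$, we restrict to the Siegel parabolic subgroup $F{:}S_4$, which has index 40. Here $S_4 = GL_2(3)/\{\pm 1\}$ acts on the space $F \cong 3^3$ of symmetric matrices by $M \mapsto gMg^T$, with determinant $\det(g)^3$. Thus $\Alt^3 F^*$ has no invariants. Since $H^4(F) = \Sym^2 F^* \oplus \Alt^3 F^*$, the restriction $\gamma|_F$ is a quadratic form. It vanishes on all lines, so it is zero.

The normal four-group of $S_4$ acts on $F$ by its three nontrivial characters. It therefore has no invariants on $H^2(F) = F^*$ or $H^3(F) = \Alt^2 F^*$, and so $\gamma|_{F{:}S_4}$ is inflated from $S_4$. It vanishes on a Sylow 3-subgroup of the complement $S_4$, and we conclude that $\gamma = 0$.
\end{proof}

\section{The prime 2} \label{sect:two}

In this section we use the coefficient group $\mu = \bZ[\frac12]/\bZ$, so that $H^3(G;\mu) = H^4(G)_{(2)}$. We will show that at most two classes in $H^3(\bB;\mu)$ vanish on an involution of class 2C. Fix such a class $\alpha$.

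\begin{prop} \label{prop:vanish}
The class $\alpha$ vanishes on every subgroup of order 2 in $\bB$, and $\alpha|_J = 0$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:involutions}(1), the other three classes of involutions meet $Fi_{22}$. The first claim follows from Theorem \ref{thm:jft}(1).

Consider the spectral sequence of the normal subgroup $\langle r \rangle \times Fi_{22}$ of $J$. The quotient is a four-group $\bar J$, generated by the images of $s$ and $u$. The cohomology of the normal subgroup with coefficients in $\mu$ is $0$, $\bZ/2$, $0$ in degrees 1, 2, 3. Thus the only terms of total degree 3 are $H^3(\bar J;\mu)$ and $\Hom(\bar J,\bZ/2)$.

By Lemma \ref{lem:involutions}(3), $\kappa|_J$ is not inflated from $\bar J$. Since $H^1(Fi_{22};\bF_2) = 0$, it follows that $\kappa$ restricts to the nonzero class in $H^2(Fi_{22};\bF_2) = H^2(Fi_{22};\mu)$. Therefore
\[ \alpha|_J = \kappa \cup \lambda + \gamma \]
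for some $\lambda \in \Hom(\bar J,\bF_2)$ and some $\gamma$ inflated from $\bar J$. Here the cup product is mapped from $\bF_2$ to $\mu$ coefficients.

On an involution $g \in J$, this class has value $\kappa(g)\lambda(g) + f_\gamma(g)$, where $\lambda$ and $f_\gamma$ depend only on the image of $g$ in $\bar J$. All these values are zero. Comparing $u$ with $u'$ gives $\lambda(u) = 0$, and comparing $su$ with $su'$ gives $\lambda(su) = 0$. So $\lambda = 0$. Then $f_\gamma$ vanishes at $s$, $u$ and $su$, and $\gamma = 0$ by Lemma \ref{lem:cubic}.
\end{proof}

Write $\bar N = N/K$ and $\bar Q = Q/K$. We will repeatedly use the fact that $r$ is trivial on $A$ and fixed-point free on $K$ and $W$. In particular, $H^*(\Gamma;X) = 0$ whenever $X$ is a finite module of 2-power order with $X^r = 0$.

\begin{prop} \label{prop:descend}
The restriction $\alpha|_N$ is inflated from a class $\bar\alpha \in H^3(\bar N;\mu)$.
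\end{prop}
\begin{proof}
We use the spectral sequence $E_2^{p,q} = H^p(\bar N;H^q(K;\mu))$. By Lemma \ref{lem:triality}(2) and Proposition \ref{prop:vanish}, $\alpha$ vanishes on $C_N(r')$, which contains $K$. So the image of $\alpha$ in $E_\infty^{0,3}$ is zero.

Its image in $E_\infty^{1,2} \subset E_2^{1,2} = \Hom(\bar N,\bZ/2)$ is a homomorphism $\chi$. No differential enters this position, either for $N$ or for $C_N(r')$. By naturality, $\chi$ vanishes on $C_N(r')$, so $\chi = 0$ by Lemma \ref{lem:triality}(2).

It remains to show that $E_\infty^{2,1} = 0$. We first bound $E_2^{2,1} = H^2(\bar N;K^*)$, using the normal subgroup $\bar Q$. There are three terms.
\begin{enumerate}
\item $H^2(\Gamma;K^*) = 0$.
\item The part of $H^1(\bar Q;\bF_2)$ on which $r$ is fixed-point free is $W^* \cong K \otimes A$, and $(K \otimes K)^r$ is the regular representation of $S_3/\langle r \rangle$. By Shapiro's lemma and Proposition \ref{prop:hexad},
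\[ H^1(\Gamma;H^1(\bar Q;\bF_2) \otimes K^*) = H^1(M_{22}{:}2;A) = 0. \]
\item The last term is $\Hom_\Gamma(K,H^2(\bar Q;\bF_2))$. The group $\bar Q$ is a central extension of $W$ by $A$, and $r$ is trivial on the cohomology of $A$. So the part of $H^2(\bar Q;\bF_2)$ on which $r$ is fixed-point free is an extension of a submodule of $W^* \otimes A^*$ by a submodule of $\Sym^2 W^*$. Since $D \not\cong D^*$, there is no nonzero $M_{22}$-invariant quadratic form on $W$, so $\Hom_\Gamma(K,\Sym^2 W^*) = 0$. Also $\Hom_\Gamma(K,W^* \otimes A^*) = \End_\Gamma(K \otimes A) = \bF_2$.
\end{enumerate}
Thus $E_2^{2,1}$ has order at most 2.

Now we show that $d_2: E_2^{0,2} \to E_2^{2,1}$ is nonzero. The group $E_2^{0,2} = H^2(K;\mu) = \bZ/2$ is generated by the image of $v_1 v_2$, where $v_1,v_2$ is a basis of $H^1(K;\bF_2)$. Restrict to the central extension $Q \to \bar Q$, whose class has components $k_1,k_2 \in H^2(\bar Q;\bF_2)$. The Leibniz rule gives $d_2(v_1v_2) = k_1 \otimes v_2 + k_2 \otimes v_1$. This is nonzero: the extension does not split, since $K \subset [Q,Q]$ by Proposition \ref{prop:conway}(4). Hence $E_3^{2,1} = 0$.
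\end{proof}

Since $L \cap K = 1$, we may regard $L$ as a subgroup of $\bar N$. Then $\bar N/A = W{:}\Gamma$, with complement $L/A$.

\begin{prop} \label{prop:bound}
At most two classes in $H^3(\bB;\mu)$ vanish on an involution of class 2C.
\end{prop}
\begin{proof}
As $L \subset J$, we have $\bar\alpha|_L = 0$. So $\bar\alpha$ lifts to the relative group $H^3(\bar N,L;\mu)$. The normal subgroup $A$ gives a spectral sequence
\[ E_2^{p,q} = H^p(W{:}\Gamma,\Gamma;H^q(A;\mu)) \Longrightarrow H^{p+q}(\bar N,L;\mu). \]
For any $\Gamma$-module $X$, the relative group $H^p(W{:}\Gamma,\Gamma;X)$ is the kernel of restriction to $\Gamma$. It is filtered by subquotients of the groups $H^{p-j}(\Gamma;H^j(W;X))$ with $j \geq 1$.

In particular $E_2^{0,3} = 0$. Also $E_2^{1,2} = 0$, because $r$ has no fixed vectors in $\Hom(W,H^2(A;\mu))$. The terms contributing to $E_2^{2,1}$ are $H^1(\Gamma;W^* \otimes A^*) = 0$ and $\Hom_\Gamma(A,\Sym^2 W^*)$.

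Over $\bF_4$, the module $W^*$ is the sum of two eigenspaces of $r$. Each is isomorphic to $A$ as an $M_{22}$-module, and $s$ exchanges them. So, over $\bF_4$, we have isomorphisms of $M_{22}$-modules
\begin{equation} \label{eq:weights}
(\Sym^2 W^*)^r \cong (\Alt^2 W^*)^r \cong A \otimes A, \qquad (\Alt^3 W^*)^r \cong \Alt^3 A \oplus \Alt^3 A,
\end{equation}
and $s$ exchanges the last two summands. By Proposition \ref{prop:modules}(1), $\Hom_\Gamma(A,\Sym^2 W^*) = 0$. Thus $E_2^{2,1} = 0$, and $\alpha|_N$ is inflated from a class $\gamma \in H^3(W{:}\Gamma,\Gamma;\mu)$.

We claim that $\gamma|_W = 0$. By Lemma \ref{lem:cubic}, this restriction is a $\Gamma$-invariant cubic function on $W$. There are no nonzero invariant quadratic forms, so such a function is determined by its associated alternating trilinear form. By \eqref{eq:weights} and Proposition \ref{prop:modules}(2), there is at most one nonzero invariant cubic function. One is given by
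\[ f(d,e) = \frac{|d|}{4} + \frac{|e|}{4} + \frac{|d+e|}{4} = \frac{|d \cap e|}{2} \pmod 2. \]
Indeed, $|d|/4$ is a cubic function on $\cC/\langle \Omega \rangle$, and $S_3$ permutes $d$, $e$ and $d+e$.

The involution of Lemma \ref{lem:involutions}(2) maps to a vector at which $f = 1$. Since $\alpha$ vanishes on this involution, $\gamma|_W$ is not $f$. This proves the claim.

So $\gamma$ lies in the kernel of $H^3(W{:}\Gamma,\Gamma;\mu) \to H^3(W;\mu)$. This kernel is filtered by subquotients of $H^2(\Gamma;W^*) = 0$ and $H^1(\Gamma;\Alt^2 W^*)$. Since $M_{22}$ has no invariants on $A \otimes A$, the second group injects into $H^1(M_{22};(\Alt^2 W^*)^r)$. By \eqref{eq:weights} and Proposition \ref{prop:modules}(3), it has order at most 2. Hence there are at most two possibilities for $\alpha|_N$. As $N$ has odd index, $\alpha|_N$ determines $\alpha$.
\end{proof}

The Monster class 8C has square 4B and fourth power 2A \cite{ATLAS}. Choose $\hat h$ in class 8C with $\hat h^4 = a$, and let $h$ be its image in $\bB$. Then $h$ has order 4, and $h^2$ is in class 2C.

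\begin{thm} \label{thm:main}
Restriction $H^4(\bB;\bZ) \to H^4(\langle h \rangle;\bZ)$ is an isomorphism. In particular, $H_3(\bB;\bZ) \cong \bZ/4$. The group $H^4(\bB;\bZ)$ is generated by the fractional Pontryagin class $\frac{p_1}{2}$ of the real 4371-dimensional representation.
\end{thm}
\begin{proof}
By Propositions \ref{prop:odd} and \ref{prop:bound}, the restriction $H^4(\bB) \to H^4(\langle h^2 \rangle) = \bZ/2$ has kernel of order at most 2. So $|H^4(\bB)| \leq 4$.

The 4371-dimensional character has value $-53$ on class 2C \cite{ATLAS}. The $(-1)$-eigenspace of $h^2$ thus has dimension $2212 = 4 \cdot 553$, and the total Stiefel--Whitney class on $\langle h^2 \rangle$ is
\[ (1+v)^{2212} = 1 + v^4 + \cdots. \]
Since $\kappa$ is nonzero on $\langle h^2 \rangle$, the class $w_2 \in H^2(\bB;\bF_2) = \{0,\kappa\}$ is zero. So the representation is spin, and $\frac{p_1}{2} \in H^4(\bB)$ is defined. It reduces to $w_4$ modulo 2, so it is nonzero on $\langle h^2 \rangle$. Its restriction to $\langle h \rangle$ is therefore a generator of $\bZ/4$.
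\end{proof}

\begin{cor}
A complex representation of $\bB$ with character $\chi$ has $c_2 = 0$ if and only if $\chi(1) \equiv \chi(2C) \pmod{16}$.
\end{cor}
\begin{proof}
The element $h$ is conjugate to its inverse, so its eigenvalues $i$ and $-i$ both have multiplicity $m = (\chi(1) - \chi(h^2))/4$. Let $m'$ be the multiplicity of $-1$, and let $y$ generate $H^2(\langle h \rangle)$. The total Chern class on $\langle h \rangle$ is $(1-y^2)^m(1+2y)^{m'}$, so $c_2 = -my^2$.
\end{proof}

\section{The double cover} \label{sect:cover}

\begin{lem} \label{lem:centre}
Every class in $H^4(2.\bB)$ vanishes on $\langle a \rangle$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:cubic}, such a class gives an $M_{22}{:}2$-invariant cubic function $f$ on $\hat A \cong 2^{11}$. The orbits on nonzero vectors are as follows: $\delta$ itself, the 44 other duads meeting $\delta$, the 231 duads disjoint from $\delta$, the 231 sextets with $\delta$ inside a tetrad, and the 1540 other sextets. If $f(\delta) = 1$, then the support of $f$ has size
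\[ 1 + 44n_1 + 231(n_2 + n_3) + 1540n_4, \qquad n_i \in \{0,1\}. \]
For a polynomial of degree at most 3 in 11 variables, this number is divisible by 8 \cite{A64}. That forces $n_2 + n_3 = 1$ and $n_1 = n_4$, so the size is 232 or $1816 = 2048 - 232$. Then $f$ or $1+f$ has support of size 232. But a nonzero polynomial function of degree at most 3 on $\bF_2^{11}$ has support of size at least $2^{11-3} = 256$.
\end{proof}

\begin{thm} \label{thm:cover}
The group $H^4(2.\bB;\bZ)$ is cyclic of order 8, generated by the restriction of $\omega^\natural$. In particular, $H_3(2.\bB;\bZ) \cong \bZ/8$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:jft}(3), Theorem \ref{thm:main} and Lemma \ref{lem:centre}, the inflated classes form a subgroup $\bZ/4$ of index at most 2. Let $\omega$ be the restriction of $\omega^\natural$. Then $2\omega$ is inflated from some $\theta \in H^4(\bB)$.

The element $\hat h^2$ has class 4B, so $\omega$ is nonzero on $\langle \hat h^2 \rangle$ by \eqref{eq:t} and Theorem \ref{thm:anomaly}. The restriction of $\omega$ to $\langle \hat h \rangle$ is thus not a multiple of 4 in $\bZ/8$, and so $2\omega$ is nonzero on $\langle \hat h \rangle$. Inflation from $\langle h \rangle$ to $\langle \hat h \rangle$ is multiplication by 4. Hence $\theta$ restricts to a generator of $H^4(\langle h \rangle)$, and has order 4. It follows that $\omega$ has order 8.
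\end{proof}

\begin{rem}
The class $\omega^\natural$ is constructed in \cite{JF19} using conformal nets. The isomorphism $H^4(2.\bB) \cong \bZ/8$ can also be obtained from vertex operator algebras alone, since the proof only needs some class that is nonzero on $\langle \hat h^2 \rangle$.

Let $G$ be a Sylow 2-subgroup of $2.\bB$. Then $(V^\natural)^G$ is regular \cite{CM16}, so the twisted modules for $G$ form a pointed fusion category \cite{K02}, \cite{DNR}. Its associator is a class in $H^4(G)$ whose cyclic restrictions are as in Theorem \ref{thm:anomaly}. Transfer this class to $2.\bB$, and restrict it to $\langle \hat h^2 \rangle$ using the double coset formula. Each orbit of $\langle \hat h^2 \rangle$ on $2.\bB/G$ is either a fixed point or has stabilizer $\langle a \rangle$. By \eqref{eq:t}, orbits of the second kind contribute zero, and each fixed point contributes the element of order 2. The number of fixed points is odd, so the sum is nonzero.
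\end{rem}

\begin{cor}
The third homotopy group of Quillen's plus construction on the classifying space of $\bB$ is $\bZ/8$. The diagonal action of $2.\bB$ on $(V^\natural)^{\otimes k}$ is anomaly-free if and only if $8 \mid k$.
\end{cor}
\begin{proof}
The universal cover of the plus construction for $2.\bB$ is that space itself, and it is the 2-connected cover of the plus construction for $\bB$. The first claim then follows from the Hurewicz theorem. The anomaly of the diagonal action is the restriction of $k\omega^\natural$.
\end{proof}

We end with two questions.
\begin{enumerate}
\item The generator of $H^4(\bB)$ comes from a finite dimensional representation, while $\omega^\natural \in H^4(\bM)$ does not \cite{JF19}. Is the restriction of $\omega^\natural$ to $2.\bB$ the fractional Pontryagin class of a representation of $2.\bB$?
\item Can the same method determine the third homology of the Harada--Norton and Thompson groups? For $HN$, one would replace $N$ by the centralizer of an element of order 5 in $N_0$, modulo that element.
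\end{enumerate}

\section{Appendix} \label{sect:appendix}

The table gives 2-modular Brauer characters of $M_{22}$ on the classes of odd order. The first four rows are irreducible characters from \cite{JLPW}. Here $\zeta$ stands for $(-1 \pm \sqrt{-7})/2$, with opposite signs on the two classes of order 7. The row for $\Alt^2 A$ is computed from the row for $A$. The row for $\Pi$ counts the fixed octads among the 77 that contain $\delta$.
\[ \begin{array}{c|ccccc}
 & 1A & 3A & 5A & 7AB & 11AB \\ \hline
\mathbf{1} & 1 & 1 & 1 & 1 & 1 \\
D & 10 & 1 & 0 & \zeta & -1 \\
A & 10 & 1 & 0 & \bar\zeta & -1 \\
\mathbf{34} & 34 & -2 & -1 & -1 & 1 \\ \hline
\Alt^2 A & 45 & 0 & 0 & \zeta & 1 \\
\Pi & 77 & 5 & 2 & 0 & 0
\end{array} \]
Since $\zeta + \bar\zeta = -1$, the composition factors are
\[ \Alt^2 A = \mathbf{1} + D + \mathbf{34}, \qquad \Pi = 3 \cdot \mathbf{1} + 2D + 2A + \mathbf{34}. \]

\begin{thebibliography}{Gaberdiel-Persson-Ronellenfitsch-Volpato 2013}

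\bibitem[Alperin-Gorenstein 1972]{AG72}
J. Alperin, D. Gorenstein,
\textit{A vanishing theorem for cohomology},
Proc. Amer. Math. Soc. \textbf{32} (1972) 87--88.

\bibitem[Ax 1964]{A64}
J. Ax,
\textit{Zeroes of polynomials over finite fields},
Amer. J. Math. \textbf{86} (1964) 255--261.

\bibitem[Carnahan 2018]{C18}
S. Carnahan,
\textit{51 constructions of the Moonshine module},
Commun. Number Theory Phys. \textbf{12} (2018) 305--334. arXiv:1707.02954.

\bibitem[Carnahan-Miyamoto 2016]{CM16}
S. Carnahan, M. Miyamoto,
\textit{Regularity of fixed-point vertex operator subalgebras},
arXiv:1603.05645.

\bibitem[Conway 1985]{Co85}
J. Conway,
\textit{A simple construction for the Fischer--Griess monster group},
Invent. Math. \textbf{79} (1985) 513--540.

\bibitem[Conway et al. 1985]{ATLAS}
J. Conway, R. Curtis, S. Norton, R. Parker, R. Wilson,
\textit{Atlas of finite groups},
Clarendon Press, Oxford, 1985.

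\bibitem[Conway-Norton 1979]{CN79}
J. Conway, S. Norton,
\textit{Monstrous Moonshine},
Bull. Lond. Math. Soc. \textbf{11} (1979) 308--339.

\bibitem[Conway-Sloane 1999]{CS}
J. Conway, N. Sloane,
\textit{Sphere packings, lattices and groups},
3rd ed., Springer, 1999.

\bibitem[Dong-Li-Mason 2000]{DLM00}
C. Dong, H. Li, G. Mason,
\textit{Modular-invariance of trace functions in orbifold theory and generalized moonshine},
Comm. Math. Phys. \textbf{214} (2000) 1--56.

\bibitem[Dong-Ng-Ren 2021]{DNR}
C. Dong, S.-H. Ng, L. Ren,
\textit{Orbifolds and minimal modular extensions},
arXiv:2108.05225.

\bibitem[Dutour Sikiri\'c-Ellis 2009]{DE09}
M. Dutour Sikiri\'c, G. Ellis,
\textit{Wythoff polytopes and low-dimensional homology of Mathieu groups},
J. Algebra \textbf{322} (2009) 4143--4150.

\bibitem[van Ekeren-M\"oller-Scheithauer 2020]{vEMS}
J. van Ekeren, S. M\"oller, N. Scheithauer,
\textit{Construction and classification of holomorphic vertex operator algebras},
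J. Reine Angew. Math. \textbf{759} (2020) 61--99.

\bibitem[Frenkel-Lepowsky-Meurman 1988]{FLM88}
I. Frenkel, J. Lepowsky, A. Meurman,
\textit{Vertex operator algebras and the Monster},
Academic Press, 1988.

\bibitem[Gaberdiel-Persson-Ronellenfitsch-Volpato 2013]{GPRV}
M. Gaberdiel, D. Persson, H. Ronellenfitsch, R. Volpato,
\textit{Generalized Mathieu Moonshine},
Commun. Number Theory Phys. \textbf{7} (2013) 145--223.

\bibitem[Jansen et al. 1995]{JLPW}
C. Jansen, K. Lux, R. Parker, R. Wilson,
\textit{An atlas of Brauer characters},
Clarendon Press, Oxford, 1995.

\bibitem[Johnson-Freyd 2019]{JF19}
T. Johnson-Freyd,
\textit{The Moonshine Anomaly},
Comm. Math. Phys. \textbf{365} (2019) 943--970. arXiv:1707.08388.

\bibitem[Johnson-Freyd-Treumann 2019]{JFT19}
T. Johnson-Freyd, D. Treumann,
\textit{Third homology of some sporadic finite groups},
SIGMA \textbf{15} (2019) 059. arXiv:1810.00463.

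\bibitem[Johnson-Freyd-Treumann 2020]{JFT20}
T. Johnson-Freyd, D. Treumann,
\textit{$H^4(Co_0;\mathbf{Z}) = \mathbf{Z}/24$},
Int. Math. Res. Not. (2020) 7873--7907. arXiv:1707.07587.

\bibitem[Kirillov 2002]{K02}
A. Kirillov, Jr.,
\textit{Modular categories and orbifold models},
Comm. Math. Phys. \textbf{229} (2002) 309--335.

\bibitem[Tuite 1995]{T95}
M. Tuite,
\textit{On the relationship between monstrous Moonshine and the uniqueness of the Moonshine module},
Comm. Math. Phys. \textbf{166} (1995) 495--532.

\bibitem[Wilson 1987]{W87}
R. Wilson,
\textit{Some subgroups of the Baby Monster},
Invent. Math. \textbf{89} (1987) 197--218.

\end{thebibliography}
\end{document}
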